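# THE RATE OF BLOW-UP OF MAXIMUM ENTROPY SINGULAR POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singular potential assigns to $k$ prescribed statistical averages the optimal entropy of a distribution that produces them. Taylor proved a lower bound which shows that it blows up at the boundary of the set of admissible moments. Here that bound is replaced by a two-sided estimate, valid for every state space and every entropy-like function. For the Shannon entropy the potential lies between $H-\ln(1+H)$ and $H$, where $H$ is a convex envelope built from the measures of caps, and both bounds are optimal. For analytic, or more generally subanalytic, models the difference from $H$ is bounded. Moreover, along any analytic arc reaching the boundary, the potential of such a model is a linear combination of the first $2k$ iterated logarithms, plus a constant, plus $o(1)$. Polynomial examples show that all $2k$ logarithms can occur. The blow-up rate on the slanted edges of the McMillan model is also computed.

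## 1. Introduction

Mean-field theories describe a molecule by a probability density $\rho$ on a state space $(X,\mu)$, whereas continuum theories retain only the averages of finitely many constraint functions $a=(a_1,\dots,a_k)$. The singular potential of Katriel *et al.* [15] and of Ball and Majumdar [2] carries the entropy from the first description to the second. In the general setting of Taylor [20] it is
$$\psi_s(b)=\min\Big\{\int_X\phi(\rho)\,d\mu:\ \rho\ge0,\ \int_X\rho\,d\mu=1,\ \int_X a\rho\,d\mu=b\Big\},$$
defined on the set $\mathcal Q\subset\mathbb R^k$ of admissible moments. The main example is the Shannon entropy $\phi(x)=x\ln x$.

The potential enforces the constraint $b\in\mathcal Q$ by blowing up at $\partial\mathcal Q$. Taylor's main estimate states that, near the boundary,
$$\psi_s(b)\ge \mu(E)\,\phi\Big(\frac{1-\epsilon}{\mu(E)}\Big)+\mu(X\setminus E)\,\phi\Big(\frac{\epsilon}{\mu(X\setminus E)}\Big).\tag{1.1}$$
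Here $\epsilon^2=\operatorname{dist}(b,\partial\mathcal Q)$, and $E$ is the set where the component of $a$ in the direction of the nearest boundary point is within $\epsilon$ of its supremum. This estimate is one-sided, and it can miss even the leading coefficient.

Two-sided estimates are known in two special situations. For the Ball–Majumdar potential, see [2] and Lu, Xu and Zhang [18]. For the Shannon entropy, $\psi_s$ is the Cramér transform of the law of $a$, and when this law is log-concave it has been compared with the half-space depth by Brazitikos and Chasapis [4], Pafis [19], and Giannopoulos and Pafis [12]. The laws arising in mean-field theory are typically not log-concave, and the half-space depth can then give the wrong rate (Remark 4.2). Growth rates matter for the regularity of minimisers, where Geng and Tong [11] take them as hypotheses. The aim of this work is to determine them in general.

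Section 2 studies the measure of the sets $E$, called caps. Section 3 contains the following results.

* For every model and every entropy-like $\phi$, Theorem 3.1 gives a family of lower bounds containing (1.1), and a two-sided estimate.
* For every model and the Shannon entropy, Theorem 3.3 gives the optimal inequalities $H-\ln(1+H)\le\psi_s\le H$. In particular $\psi_s/H\to1$ uniformly at $\partial\mathcal Q$.
* For subanalytic models, which include analytic constraint functions on compact analytic manifolds, Theorem 3.5 improves this to $\psi_s=H+O(1)$ on all of $\mathcal Q$.

The main result, Theorem 3.8, concerns the Shannon entropy on a subanalytic model. Let $\ln_j$ denote the $j$-fold logarithm. Along every subanalytic arc in $\mathcal Q$ ending at $b(0)\in\partial\mathcal Q$,
$$\psi_s(b(t))=\sum_{j=1}^{2k}\alpha_j\ln_j\frac1t+\alpha_0+o(1),\qquad\alpha_1>0.\tag{1.2}$$
The classical asymptotics $C\tau^{-\alpha}(\ln\tau)^\beta$ of Laplace integrals with a fixed analytic phase [1] would suggest that two logarithms suffice. Section 4 treats the McMillan model and then shows that this expectation is false: the number $2k$ is optimal for every $k$. No expansion like (1.2) is claimed for other entropies.

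The proofs use the theory of subanalytic volumes of Lion and Rolin [17] and Comte, Lion and Rolin [7]. Suprema of the functions arising in that theory are studied in [5]. For (1.2), the optimality conditions of the dual problem are tested against derivations of the field of transseries which respect subanalytic functions but not the logarithm.

## 2. The Measure of Caps

Throughout, $f\asymp g$ means $f=O(g)$ and $g=O(f)$. Constants $C,c,N$ may depend on the model and change from line to line.

**Definition 2.1.** A *model* is a probability space $(X,\mu)$ with a map $a\in L^\infty(X,\mathbb R^k)$ such that $1,a_1,\dots,a_k$ are pseudo-Haar, that is, linearly independent on every set of positive measure. For $\lambda\in\mathbb R^k$ and $u\in\mathbb S^{k-1}$ put
$$S_\lambda=\operatorname{ess\,sup}\lambda\cdot a,\qquad E^u_\epsilon=\{u\cdot a>S_u-\epsilon\},\qquad m(\lambda,s)=\mu\{\lambda\cdot a>s\},$$
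$$Z(\lambda)=\int_Xe^{\lambda\cdot a}\,d\mu,\qquad \Lambda=\ln Z.$$
A *cap* is a set $\{\lambda\cdot a>s\}$ of positive measure. The mean of $a$ over a set $E$ is written $\bar a(E)$.

As in [20], $\phi$ is *entropy-like* if it is strictly convex and $C^1$ on $(0,\infty)$, superlinear, and $\phi'(0^+)=-\infty$. The convention $\phi(0)=\phi(0^+)\in(-\infty,\infty]$ is used. Normalising a measure of total mass $M$ replaces $\phi(x)$ by $M\phi(x/M)$, so $\mu(X)=1$ is no restriction.

Three facts are taken from [20].

* The set $\mathcal Q=\{b:u\cdot b<S_u\text{ for all }u\}$ is open, bounded and convex, with support function $S$.
* $\sup_u\mu(E^u_\epsilon)\to0$ as $\epsilon\to0$.
* For the Shannon entropy, the duality theorem of Borwein and Lewis [3] gives
$$\psi_s(b)=\Lambda^*(b):=\sup_\lambda\,[\lambda\cdot b-\Lambda(\lambda)].\tag{2.1}$$

Outside $\mathcal Q$ one has $\Lambda^*=+\infty$, because $\int e^{\tau(u\cdot a-S_u)}d\mu\to0$ as $\tau\to\infty$.

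In what follows *subanalytic* means globally subanalytic, that is, definable in $\mathbb R_{\rm an}$. *Definable* refers to the larger o-minimal structure $\mathbb R_{\rm an,exp}$ [8]. Cell decomposition, definable choice and the Puiseux expansion of subanalytic functions of one variable are used freely.

**Definition 2.2.** A model is *subanalytic* if $X\subset\mathbb R^n$ is bounded and subanalytic, $a$ is subanalytic, and $\mu$ has a bounded subanalytic density.

Analytic constraint functions on a compact analytic Riemannian manifold, possibly with boundary, give such a model once the manifold is cut into finitely many coordinate pieces. For the rest of this section the model is subanalytic.

**Proposition 2.3** (Preparation theorem of Parusiński and Lion–Rolin; see [17, 6]). *Let finitely many subanalytic functions $f_j(y,x)$ on $\mathbb R^n\times\mathbb R$ be given. There is a finite partition of $\mathbb R^{n+1}$ into subanalytic cells, each of which either is a graph over its base or has open intervals as fibres. On each cell of the second kind,*
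$$f_j(y,x)=c_j(y)\,|x-\theta(y)|^{r_j}\,U_j(y,x),$$
*where $r_j\in\mathbb Q$, the functions $c_j,\theta$ are subanalytic, $x\ne\theta(y)$, and $C^{-1}\le U_j\le C$.*

By [7], $m$ is a polynomial in subanalytic functions and their logarithms, so it is definable. The following variant has no cancellation between terms.

**Lemma 2.4.** *There are finitely many subanalytic functions $f_i\ge0$ and $g_{ij}\ge e$ on $\mathbb R^{k+1}$ such that*
$$m\asymp\sum_if_i\prod_j\ln g_{ij}.$$

*Proof.* Call a function of this form a log-sum. The function $m$ is the integral over $x\in\mathbb R^n$ of a bounded non-negative subanalytic function which vanishes for large $|x|$. By Fubini's theorem it suffices to consider a bounded log-sum in $(y,x)$, with $x\in\mathbb R$, which vanishes for large $|x|$, and to show that its integral in $x$ is comparable to a log-sum in $y$.

It is enough to treat one term $f\prod\ln g_j$ on one cell of Proposition 2.3 on which $f>0$. There $v=|x-\theta(y)|$ runs over an interval $(A(y),B(y))$, with $f\asymp c(y)v^r$ and $g_j\asymp c_j(y)v^{r_j}$. Choose $C$ so that $\kappa_j(v):=\ln(Cc_jv^{r_j})\ge\ln g_j$. Then $\kappa_j\asymp\ln g_j$, and $\kappa_j\ge1$ is affine in $\ln v$. In particular
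$$\kappa_j(v)/\kappa_j(v')\le1+|r_j\ln(v/v')|.$$
Consequently
$$\int_A^Bv^r\prod_j\kappa_j(v)\,dv\asymp\begin{cases}(B-A)B^r\prod\kappa_j(B),&B\le3A,\\ B^{r+1}\prod\kappa_j(B),&B>3A,\ r>-1,\\ A^{r+1}\prod\kappa_j(A),&B>3A,\ r<-1,\\ \ln(B/A)\prod\kappa_j(\sqrt{AB}),&B>3A,\ r=-1.\end{cases}$$
In the last two cases $A>0$, since the integral is finite. The last case holds because a positive affine function on an interval is at most twice its midpoint value, and is at least half that value on the middle half of the interval. Each right-hand side is a log-sum on a subanalytic set, and may be extended by zero. ∎

**Lemma 2.5.** *There are finitely many subanalytic functions $s_i(\lambda)$, one of them equal to $S_\lambda-1$, such that for all $\lambda$, $s$ and $\sigma\in[1,3]$,*
$$e^{\sigma s}m(\lambda,s)\le C\max_i\,e^{\sigma s_i}m(\lambda,s_i)\,e^{-|s-s_i|/2}.\tag{2.2}$$
*Consequently, uniformly in $\lambda\in\mathbb R^k$ and $\sigma\in[1,3]$,*
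$$\Lambda(\sigma\lambda)=\max_i\,[\sigma s_i(\lambda)+\ln m(\lambda,s_i(\lambda))]+O(1).\tag{2.3}$$

*Proof.* Apply Proposition 2.3, in the variable $s$, to the functions of Lemma 2.4. Let $\theta_i(\lambda)$ list $S_\lambda$, all centres, and all finite endpoints of the fibres, extended by zero where undefined. Put $s_i=\theta_i-1$.

If $|s-\theta_i|\le1$ for some $i$, then (2.2) holds because $m$ decreases in $s$. If $s>S_\lambda$, then $m(\lambda,s)=0$.

In the remaining case let $\theta_i$ be the least listed point above $s$. The interval $[s,s_i]$ lies in one fibre, at distance at least $1$ from its centre. On passing from $s_i$ to $s$, each prepared function is therefore multiplied by at most $K=C(1+s_i-s)^N$. The same holds for the factors $\ln g$, since $\ln(Kg)\le K\ln g$ for $K\geq1$ and $g\ge e$. Hence $m(\lambda,s)\le C(1+s_i-s)^Nm(\lambda,s_i)$, which gives (2.2).

Finally, (2.3) follows from (2.2) and
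$$e^{\sigma s_i}m(\lambda,s_i)\le Z(\sigma\lambda)=\sigma\int_{\mathbb R}e^{\sigma s}m(\lambda,s)\,ds.\qquad∎$$

## 3. The Singular Potential

### 3.1. General Models

For $b\in\mathcal Q$ and $r>0$ put
$$\delta_u=S_u-u\cdot b,\qquad d=\min_u\delta_u=\operatorname{dist}(b,\partial\mathcal Q),\qquad q_r=\inf_u\mu(E^u_{r\delta_u}).$$
Thus $q_1$ is the half-space depth of $b$. Compactness of the sphere gives $q_r>0$. Also $q_r\le\sup_u\mu(E^u_{rd})$, which tends to zero with $d$.

**Theorem 3.1.** *Let $\phi$ be entropy-like.*

(i) *If $r>1$ and $m=\mu(E^u_{r\delta_u})\le1-1/r$, then*
$$\psi_s(b)\ge m\,\phi\Big(\frac{1-1/r}{m}\Big)+(1-m)\,\phi\Big(\frac{1/r}{1-m}\Big).$$

(ii) *Add a constant to $\phi$ so that $\phi\ge0$, and let $\Psi(m,\eta)=m\phi(1/m)+\phi(\eta)$. There is $C$ such that, whenever $d$ is small enough,*
$$\tfrac14\Psi(2q_2,Cd)\le\psi_s(b)\le\Psi(q_{1/2},d/C).$$

*Proof.* (i) Let $\rho$ generate $b$. Under $\rho$ the non-negative function $S_u-u\cdot a$ has mean $\delta_u$, so by Markov's inequality the cap carries mass $p\ge1-1/r$. Jensen's inequality gives
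$$\int\phi(\rho)\,d\mu\ge m\phi(p/m)+(1-m)\phi\big((1-p)/(1-m)\big).$$
The right-hand side is convex in $p$ with its minimum at $p=m$, so it increases on $[m,1]$.

(ii) Taking $r=2$ in (i) and letting $m\to q_2$ gives $\psi_s\ge q_2\phi(1/(2q_2))$. Next fix $\epsilon_0$ with $\sup_u\mu(E^u_{\epsilon_0})\le\frac12$, choose $u$ with $\delta_u=d$, and take $r=\epsilon_0/d$. Since $\phi$ decreases near zero, this gives $\psi_s\ge\frac12\phi(2d/\epsilon_0)$. The average of these two estimates is the lower bound.

For the upper bound translate $a$ so that $\bar a(X)=0$, and put
$$\eta=d/(4\|a\|_\infty),\qquad b'=b/(1-\eta),\qquad q=q_{1/2}.$$
Then $|b'-b|\le d/2$, so each cap $E=\{u\cdot a>u\cdot b'\}$ has measure at least $q$. The moments of densities bounded by $1/q$ form a convex set, which is compact by weak-$*$ compactness. For each $u$ this set contains the point $\bar a(E)$, and $u\cdot\bar a(E)\ge u\cdot b'$. By separation it contains $b'$.

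Let $\rho'\le1/q$ generate $b'$. Then $\rho=(1-\eta)\rho'+\eta$ generates $b$ and satisfies $\eta\le\rho\le1/q$. Convexity gives $\phi(\rho)\le\phi(\eta)+q\rho\,\phi(1/q)$, and integration completes the proof. ∎

Part (i) is Taylor's argument with $u$ and $r$ left free, and (1.1) is the case $\delta_u=d$, $r=d^{-1/2}$. The two sides of (ii) are comparable if the measures of caps and $\phi$ both satisfy a doubling condition. To obtain the exact leading term without doubling, several caps must be used together.

**Definition 3.2.** The *cap potential* is
$$H(b)=\inf\Big\{\sum_ip_i\ln\frac1{\mu(E_i)}:\ \sum_ip_i\,\bar a(E_i)=b\Big\},$$
where the infimum is over finite families of caps $E_i$ and weights $p_i\ge0$ with sum $1$.

The measure of a cap with mean $b$ is the zonoid depth of $b$ in the sense of Koshevoy and Mosler [16], so $H$ is a convexified logarithmic depth. The convex hull of the points $\bar a(E)$ has support function $S$, and hence equals $\mathcal Q$. Thus $H$ is convex, non-negative and finite on $\mathcal Q$. It follows that $H=H^{**}$ on $\mathcal Q$, where
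$$H^*(\lambda)=\sup_{E\text{ a cap}}\,[\lambda\cdot\bar a(E)+\ln\mu(E)].\tag{3.1}$$
From now on $\phi$ is the Shannon entropy, except in Remark 3.4.

**Theorem 3.3.** *For every model and every $b\in\mathcal Q$,*
$$H(b)-\ln(1+H(b))\le\psi_s(b)\le H(b).$$
*For each $h>0$, both $(h,h)$ and $(h,h-\ln(1+h))$ are limits of pairs $(H(b),\psi_s(b))$ from models with $k=1$.*

*Proof.* The upper bound follows from the convexity of $\psi_s$ and the inequality $\psi_s(\bar a(E))\le\ln(1/\mu(E))$.

For the lower bound fix $\lambda$, and let $y$ be the decreasing rearrangement of $\lambda\cdot a$ on $(0,1)$. Put $y_0(s)=H^*(\lambda)-1-\ln s$. If $\lambda\ne0$, the pseudo-Haar property gives caps $\{\lambda\cdot a>s\}$ of every measure $m\in(0,1]$. Hence (3.1) yields
$$\int_0^my\le m\,(H^*(\lambda)-\ln m)=\int_0^my_0.$$
This inequality is trivial for $\lambda=0$.

Let $0\le\theta<1$. Since $e^{\theta y}$ is positive and non-increasing, it follows that
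$$\int_0^1(e^{\theta y_0}-e^{\theta y})\ge\theta\int_0^1e^{\theta y}(y_0-y)\ge0.$$
That is, $\Lambda(\theta\lambda)\le\theta(H^*(\lambda)-1)-\ln(1-\theta)$. By (2.1),
$$\psi_s\ge\theta(H+1)+\ln(1-\theta).$$
The choice $\theta=H/(1+H)$ proves the lower bound.

For the first limit take $X=[0,1]$, $E=[0,e^{-h})$, $a(x)=\mathbf 1_E(x)+\eta x$ and $b=\bar a(E)$. Then $H(b)\le h$. Every density generating $b$ has mass at least $1-\eta$ on $E$, so $\psi_s(b)\to h$ as $\eta\to0$.

For the second take $X=[0,R]$, $d\mu\propto e^{-x}dx$ and $a(x)=x$, and let $b$ be generated by $\rho\,d\mu\propto e^{-x/(1+h)}dx$. As $R\to\infty$, one has $b\to1+h$ and $\int\rho\ln\rho\,d\mu\to h-\ln(1+h)$. For $s\geq0$ the cap $\{x>s\}$ has measure at most $e^{-s}$ and mean at most $s+1$, while $\{x<s\}$ has mean at most $1$. Hence $H^*(1)\le1$ and $H(b)\ge b-1$. Together with the lower bound just proved, this forces the stated limit. ∎

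The one-dimensional inequality in this proof is a dual form of a sharp $L\log L$ maximal inequality; compare Harremoës [14]. A similar logarithmic gap appears in the work of Goc and Flamich [13].

**Remark 3.4.** If $\phi$ is entropy-like with $\phi(0)=0$, define $H_\phi$ by replacing $\ln(1/m)$ with $m\phi(1/m)$ in Definition 3.2. As before, $\psi_s\le H_\phi$ and $y(m)\le H_\phi^*(\lambda)+m\phi(1/m)$. Young's inequality, applied to $\theta(\lambda\cdot a-H_\phi^*(\lambda))\rho$, then gives
$$\psi_s\ge\theta H_\phi-\int_0^1\phi^*\big(\theta m\phi(1/m)\big)\,dm.$$
Thus $\psi_s/H_\phi\to1$ at $\partial\mathcal Q$ whenever the integral is finite for all $0<\theta<1$. This covers every such $\phi$ with $\phi(x)\sim x(\ln x)^\beta$, $\beta>0$.

### 3.2. Subanalytic Models

**Theorem 3.5.** *For a subanalytic model there is $C$ such that $H-C\le\psi_s\le H$ on $\mathcal Q$.*

*Proof.* By (3.1), $H^*(\lambda)\ge s+\ln m(\lambda,s)$ for every $s$. Hence $H^*\ge\Lambda-C$ by (2.3), and taking conjugates gives $H\le\psi_s+C$. ∎

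**Remark 3.6.** Smoothness would not suffice. Let $X=[0,1]$, $a(x)=-x$ and $\mu([0,x])=e^{1-1/x}$. Laplace's method gives $\Lambda(\tau)=-2\sqrt\tau+\frac14\ln\tau+O(1)$ as $\tau\to\infty$. The mean of $x$ on $[0,\epsilon]$ is at least $\epsilon-\epsilon^2$, which gives $H^*(\tau)\le-2\sqrt\tau+O(1)$. Thus $H-\psi_s$ is unbounded.

**Lemma 3.7.** *For a subanalytic model, $\psi_s$ is a uniform limit on $\mathcal Q$ of definable functions.*

*Proof.* For an integer $N$ consider the grid $\{s_i(\lambda)+l/N:\ l\in\mathbb Z,\ |l|\le N^2\}\cup\{-\infty\}$. Define $Z_N(\lambda)$ like $Z(\lambda)$, with $\lambda\cdot a$ replaced by the greatest grid point strictly below it. Then $Z_N\le Z$, and $Z_N$ is definable because $m$ is.

Where $|\lambda\cdot a-s_i|<N$ for some $i$, the exponent has changed by at most $1/N$. For $j\in\mathbb Z$, the set $\{j<\lambda\cdot a\le j+1\}$ contributes at most $e^{j+1}m(\lambda,j)$ to $Z$. By (2.2), the rest of $X$ therefore contributes at most $Ce^{-N/2}Z$. Hence
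$$Z\le e^{1/N}Z_N+Ce^{-N/2}Z.$$
So $\ln Z_N\to\Lambda$ uniformly on $\mathbb R^k$, and the definable functions $(\ln Z_N)^*$ converge uniformly to $\psi_s$. ∎

### 3.3. The Expansion Along Arcs

Put $\ell_0=1/t$ and $\ell_{j+1}=\ln\ell_j$.

**Theorem 3.8.** *Consider a subanalytic model with $k$ constraint functions. Let $b:[0,t_0]\to\mathbb R^k$ be continuous and subanalytic, with $b(0)\in\partial\mathcal Q$ and $b(t)\in\mathcal Q$ for $t>0$. Then there are real numbers $\alpha_0,\dots,\alpha_{2k}$, with $\alpha_1>0$, such that*
$$\psi_s(b(t))=\alpha_1\ell_1+\dots+\alpha_{2k}\ell_{2k}+\alpha_0+o(1)\qquad(t\to0^+).$$

Some tools are collected before the proof.

*Germs.* Let $\mathcal G$ be the field of germs at $0^+$ of definable functions of $t$. It is a Hardy field, so every germ has a limit in $[-\infty,\infty]$. By l'Hôpital's rule, if $L\to\infty$ and $R=O(L)$, then $dR/dL=O(1)$. The symbol $O(L^{-\infty})$ means $O(L^{-N})$ for every $N$.

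*Scales.* Given $\lambda\in\mathcal G^k$, a *scale of $\lambda$* is an unbounded germ $\big|\ln|f(\lambda)|\big|$ with $f$ subanalytic. By Proposition 2.3 and induction on $k$, any finite family of germs $\ln|f(\lambda)|$ spans a space of dimension at most $k$ modulo bounded germs. Therefore
$$\text{up to }\asymp,\ \lambda\text{ has at most }k\text{ scales.}\tag{3.2}$$

*Transseries.* The field $\mathbb T$ of logarithmic-exponential series is an elementary extension of $\mathbb R_{\rm an,exp}$, and $\mathcal G$ embeds in it compatibly with all definable functions [9]. Its elements are formal sums $y=\sum_Jy_Je^J$ with real coefficients, where each $J$ is a purely infinite series or zero. Every element is uniquely the sum of such a $J$ and a bounded element. The non-zero coefficients of a series may be changed at will without leaving $\mathbb T$, and restricted analytic functions act by Taylor expansion.

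*Derivations.* A *functional* will mean a real-linear map $\chi:\mathbb T\to\mathbb R$ that vanishes on bounded elements. It defines the standard Euler-type derivation
$$\partial_\chi y=\sum_J\chi(J)\,y_Je^J.$$
This derivation commutes with infinite sums, so it obeys the chain rule for restricted analytic functions. By Fornasiero and Kaplan [10, Lemma 2.9], it then obeys the chain rule for every subanalytic $C^1$ function on an open set. Its failure to do so for the logarithm is measured by
$$\omega_\chi(h):=\partial_\chi h-e^{-h}\partial_\chi e^h=\partial_\chi J-\chi(J),\tag{3.3}$$
where $J$ is the purely infinite part of $h$. Thus $\omega_\chi$ is real-linear and vanishes on bounded elements. Also $\partial_\chi y=O(y)$ and $\omega_\chi(h)=O(h)$.

Suppose finally that $L\to\infty$ and that $\chi$ vanishes on all elements that are $O(\ln L)$. Then
$$y=O(L)\quad\Longrightarrow\quad\partial_\chi y=O(L^{-\infty}),\qquad\omega_\chi(y)=-\chi(y)+O(L^{-\infty}).\tag{3.4}$$
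Indeed, a monomial $e^J=O(L)$ with $\chi(J)\ne0$ must satisfy $J<-N\ln L$ for every $N$.

The next lemma records the optimality conditions of the dual problem.

**Lemma 3.9.** *In the setting of Theorem 3.8 there are germs $F\in\mathcal G$ and $\lambda\in\mathcal G^k$, and finitely many germs $p_i\ge0$, $h_i$ and $\gamma_{ij}\ge1$ with $\sum p_i=1$, having the following properties.*

(a) *There are subanalytic $f_i,g_{ij}$ with $\gamma_{ij}=\ln g_{ij}(\lambda)$ and $h_i=-\ln f_i(\lambda)-\sum_j\ln\gamma_{ij}$. All $h_i$ and $\gamma_{ij}$ are $O(\ell_1)$.*

(b) *Each real linear combination of the differences $h_i-h_{i'}$ is comparable to a subanalytic function of $\lambda$.*

(c) $\psi_s(b(t))=F+O(1)$ *and* $F=\sum_ip_ih_i+O(1)$.

(d) *For every functional $\chi$,*
$$\partial_\chi F-\frac{dF}{d\ell_0}\partial_\chi\ell_0=\sum_ip_i\Big(\omega_\chi(h_i)-\sum_j\frac{\omega_\chi(\gamma_{ij})}{\gamma_{ij}}\Big).$$

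*Proof.* Combining (2.3) with Lemma 2.4 and relabelling gives
$$\Lambda(\sigma\lambda)=\max_i\,[\sigma s_i(\lambda)-h_i(\lambda)]+O(1),\qquad h_i=-\ln f_i-\sum_j\ln\ln g_{ij},\tag{3.5}$$
where $h_i=+\infty$ if $f_i=0$. For each $\lambda$, some index has $s_i=S_\lambda-1$ and $f_i(\lambda)>0$.

Choose a non-empty, closed, nowhere dense subanalytic set $\Sigma\subset\mathbb R^k$ off which all $s_i,f_i,g_{ij}$ are $C^1$ and each $f_i$ is locally either positive or zero. Let $Y$ be the set of points which maximise $\operatorname{dist}(\cdot,\Sigma)$ over some closed unit ball. Then $Y$ is closed and subanalytic, is disjoint from $\Sigma$, and meets every closed unit ball. Continuous subanalytic functions on closed sets grow at most polynomially. Applied to $f_i$, $1/f_i$ and $g_{ij}$, this gives
$$|h_i|+\ln g_{ij}\le C\ln(2+|\lambda|)\quad\text{on the closed set }Y\cap\{f_i>0\}.\tag{3.6}$$

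For $1<\sigma<3$ put $\beta(\sigma)=1/((\sigma-1)(3-\sigma))$, and define
$$\Phi_i=\sigma\big(\lambda\cdot b(t)-s_i(\lambda)\big)+h_i(\lambda)-\beta(\sigma),\qquad F(t)=\sup_{1<\sigma<3,\ \lambda\in Y}\ \min_i\Phi_i.$$
By (3.5),
$$\min_i\Phi_i=\sigma\lambda\cdot b-\Lambda(\sigma\lambda)-\beta(\sigma)+O(1)\le\psi_s(b)-\beta(\sigma)+C.$$
The function $\lambda\mapsto\lambda\cdot b-\Lambda(\lambda)$ has Lipschitz constant at most $2\|a\|_\infty$, and $Y$ meets every closed unit ball. Taking $\sigma=2$ therefore shows that $F=\psi_s(b(t))+O(1)$. In particular $F\ge-C$.

An index with $s_i=S_\lambda-1$ and $f_i(\lambda)>0$ gives, by (3.6),
$$\min_i\Phi_i\le-d\,|\lambda|+C\ln(2+|\lambda|).$$
Hence the supremum is attained, and every maximiser satisfies $\beta(\sigma)\le C$ and $|\lambda|\le Cd^{-2}$. Since $d$ is a positive subanalytic function of $t$, it follows that $|\lambda|\le t^{-N}$ for small $t$.

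Choose a maximiser $(\sigma(t),\lambda(t))$ definably. For small $t$, the point $\lambda(t)$ stays in one cell of a subanalytic $C^1$ cell decomposition of $Y$, and the set of indices with $\Phi_i=F$ is constant. Keep only these indices. Then (a) follows from (3.6), and (b) follows from $h_i-h_{i'}=\sigma(s_i-s_{i'})$.

Parametrise the cell by a subanalytic $C^1$ map of a variable $\eta$ ranging over an open set. At a local maximum of a minimum of $C^1$ functions, zero lies in the convex hull of the gradients of the active functions. So there are weights $p_i(t)$, which may be chosen definably, with
$$\sum_ip_i\nabla_{(\sigma,\eta)}\Phi_i=0.\tag{3.7}$$
The $\sigma$-component reads $\sum p_i(\lambda\cdot b-s_i)=\beta'(\sigma)=O(1)$. Since $F=\sum p_i\Phi_i$, this proves (c).

Finally apply $\partial_\chi$ to the identity $F=\Phi_i(\ell_0,\sigma,\eta)$. Using the chain rule for the subanalytic parts, and (3.3) for each logarithm, gives
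$$\partial_\chi F=\frac{\partial\Phi_i}{\partial\ell_0}\partial_\chi\ell_0+\nabla_{(\sigma,\eta)}\Phi_i\cdot\partial_\chi(\sigma,\eta)+\omega_\chi(h_i)-\sum_j\frac{\omega_\chi(\gamma_{ij})}{\gamma_{ij}}.$$
Average with the weights $p_i$ and use (3.7). The same averaging after ordinary differentiation gives $\sum p_i\,\partial\Phi_i/\partial\ell_0=dF/d\ell_0$. This proves (d). ∎

*Proof of Theorem 3.8.*

**Step 1: the leading order.** Choose a subanalytic $u(t)$ with $\delta_u=d$. By Lemma 2.4 and Puiseux expansion, $\mu(E^u_{2d})\asymp t^\kappa\ell_1^N$ for some $\kappa\in\mathbb Q$ and $N\ge0$. This measure tends to zero, so $\kappa>0$. Theorem 3.1(i) with $r=2$ gives $F\ge c\ell_1$. By Lemma 3.9(a) and (c), some $\ln f_i(\lambda)$ is then comparable to $\ell_1$. Thus $\ell_1$ is comparable to a scale of $\lambda$.

**Step 2: a basis.** Consider the real span, modulo bounded germs, of all $h_i$, all $\gamma_{ij}$, and $\ell_1,\dots,\ell_{2k}$. The ratio of two comparable germs converges. Gaussian elimination therefore gives a basis $\mathcal B\subset\mathcal G$ of this span which contains $\ell_1,\dots,\ell_{2k}$ and has no two comparable elements. All its elements are $O(\ell_1)$.

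There are bounded germs $P_w$, for $w\in\mathcal B$, such that for every functional $\chi$,
$$\sum_ip_i\Big(\chi(h_i)-\sum_j\frac{\chi(\gamma_{ij})}{\gamma_{ij}}\Big)=\sum_{w\in\mathcal B}P_w\,\chi(w).\tag{3.8}$$
They are obtained by expanding $h_i$ and $\gamma_{ij}$ in the basis. The same expansion shows that $F=\sum P_ww+O(1)$, and that the right-hand side of Lemma 3.9(d) equals $\sum P_w\omega_\chi(w)$.

**Step 3: removing one logarithm at a time.** It will be shown by induction on $n=0,\dots,2k$ that there are $\alpha_1,\dots,\alpha_n$ for which $R_n=F-\sum_{j=1}^n\alpha_j\ell_j$ satisfies
$$R_n=\sum_{w=O(\ell_{n+1})}P_ww+O(1)\tag{3.9}$$
and, for every functional $\chi$,
$$\partial_\chi R_n-\frac{dR_n}{d\ell_n}\partial_\chi\ell_n=\sum_{w=O(\ell_{n+1})}P_w\omega_\chi(w)+O(\ell_{n+1}^{-\infty}).\tag{3.10}$$
The case $n=0$ is Step 2.

Assume the claim for some $n<2k$. Put $L=\ell_{n+1}$, and let a prime denote $d/dL$. By (3.9), $R_n=O(L)$, so $R_n'=O(1)$. Since $\partial_\chi\ell_n/\ell_n=\partial_\chi L-\omega_\chi(L)$, equation (3.10) becomes
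$$\partial_\chi R_n-R_n'\partial_\chi L=\sum_{w=O(L)}P_w\omega_\chi(w)-R_n'\omega_\chi(L)+O(L^{-\infty}).\tag{3.11}$$
If $\chi$ vanishes on the elements that are $O(\ln L)$, then (3.4) reduces this to
$$\sum_{w=O(L)}P_w\chi(w)=R_n'\chi(L)+O(L^{-\infty}).$$
The basis elements that are not $O(\ln L)$ are linearly independent modulo $O(\ln L)$, so $\chi$ can be prescribed freely on them. Hence
$$P_L=R_n'+O(L^{-\infty}),\qquad P_w=O(L^{-\infty})\ \text{ if }\ln L=o(w)\text{ and }w=o(L).\tag{3.12}$$

Substituting (3.12) into (3.9) gives $R_n=LR_n'+O(\ln L)$, that is,
$$(R_n/L)'=O(L^{-2}\ln L).$$
Integrating from $L$ to infinity yields a constant $\alpha_{n+1}$ such that
$$R_{n+1}=R_n-\alpha_{n+1}L=O(\ln L),\qquad R_{n+1}'=O(1/L).\tag{3.13}$$
By (3.12) and (3.13), $(P_L-\alpha_{n+1})L=O(1)$, and (3.9) follows for $n+1$.

Now let $\chi$ be arbitrary. The left-hand side of (3.11) is unchanged when $R_n$ is replaced by $R_{n+1}$. On the right-hand side, (3.12) and the bound $\omega_\chi(w)=O(L)$ leave only the terms with $w=O(\ln L)$, up to $O(L^{-\infty})$. This gives (3.10) for $n+1$ and completes the induction.

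**Step 4: the remainder $R_{2k}$ is bounded.** Suppose not. Since $R_{2k}=O(\ell_{2k+1})$, every $R_n$ with $n\le2k$ is then unbounded. It is claimed that, for each $1\le n\le2k$, the germ $\ell_{n+1}$ is comparable either to a scale of $\lambda$ or to the logarithm of one.

Assume this fails for some $n$. By Lemma 3.9(b), no linear combination of the differences $h_i-h_{i'}$ is comparable to $\ell_n$. So there is a functional $\chi$ with $\chi(\ell_n)=1$ which vanishes on these differences and on all elements that are $o(\ell_n)$.

Moreover, no $\ln\gamma_{ij}$ is comparable to $\ell_{n+1}$. Thus for each $i,j$, either $\gamma_{ij}=o(\ell_n)$ or $1/\gamma_{ij}=O(\ell_n^{-\infty})$. Since $\sum p_i=1$, the left-hand side of (3.8) is a real constant plus $O(\ell_n^{-\infty})$.

On the right-hand side of (3.8), the terms with $w=o(\ell_n)$ vanish. If $\ell_n=o(w)$, then (3.12) and (3.13) show that $P_w$ is a constant plus $O(\ell_n^{-\infty})$. The remaining term is
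$$P_{\ell_n}=\alpha_n+\frac{dR_n}{d\ell_n}+O(\ell_n^{-\infty}).$$
Hence $dR_n/d\ell_n$ is a constant plus $O(\ell_n^{-\infty})$, and the constant is zero by (3.13). Integration shows that $R_n$ is bounded. This contradiction proves the claim.

Together with Step 1, the claim places the $2k+1$ distinct orders of growth $\ell_1,\dots,\ell_{2k+1}$ among the scales of $\lambda$ and their logarithms. By (3.2) there are at most $2k$ of these. Therefore $R_{2k}$ is bounded.

**Step 5: the constant term.** The function $\psi_s(b(t))-\sum_{j=1}^{2k}\alpha_j\ell_j$ is now known to be bounded near $t=0$. By Lemma 3.7 it is a uniform limit of bounded definable functions. Each of these converges as $t\to0^+$, so it converges too. Finally, $\alpha_1>0$ by Step 1. ∎

## 4. Applications

### 4.1. The McMillan Model

The guiding example of [20] is equivalent to the model with Lebesgue measure on $[0,1]^2$ and
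$$a_1=\tfrac12(3y^2-1),\qquad a_2=a_1\cos2\pi x.$$
It is shown in [20] that $\mathcal Q=\{-\frac12<b_1<1,\ |b_2|<(b_1+2)/3\}$. On the slanted edges the rate of blow-up varies continuously.

**Proposition 4.1.** *Fix $b_1\in(-\frac12,1)$ and let $b(t)=(b_1,(b_1+2)/3-t)$. Then*
$$\psi_s(b(t))=\frac{2b_1+7}{6}\ln\frac1t+\alpha_0+o(1).$$

*Proof.* Put $\kappa(z)=(2z+7)/6$ and $V=(a_1+2)/3-a_2\ge0$. The function $V$ vanishes only where $a$ equals $v_+=(1,1)$ or $v_-=(-\frac12,\frac12)$. Near these two sets, respectively,
$$V\asymp(1-y)+\operatorname{dist}(x,\mathbb Z)^2,\qquad V\asymp y^2+(x-\tfrac12)^2.$$
So for small $\epsilon$ the set $\{V<\epsilon\}$ splits into two pieces $E^\pm_\epsilon$, on which $|a-v_\pm|\le CV$. Their measures are comparable to $\epsilon^{\kappa_\pm}$, where $\kappa_+=\kappa(1)=\frac32$ and $\kappa_-=\kappa(-\frac12)=1$.

For small $t$, the point $b(t)$ is a convex combination of $\bar a(E^+_t)$, $\bar a(E^-_t)$ and $\bar a(X)$. The first two weights are within $O(t)$ of those which express $b(0)$ in terms of $v_\pm$. Convexity therefore gives $\psi_s\le\kappa(b_1)\ell_1+C$.

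Conversely, consider $A=\kappa(a_1)\ell_1-V/t$, which is an affine function of $a$. For a fixed small $\epsilon_0$ and small $t$, one has $A\le\kappa_\pm\ell_1-V/(2t)$ on $E^\pm_{\epsilon_0}$, and $A\le0$ elsewhere. Hence $\int e^A\,d\mu\le C$, and (2.1) gives $\psi_s\ge\kappa(b_1)\ell_1-C$. Theorem 3.8 completes the proof. ∎

**Remark 4.2.** Here (1.1) gives only $\frac12\ln(1/t)+O(1)$. The half-space depth errs in the other direction. For large $K$, the boundary of the half-plane $\{V+Kt(b_1-a_1)<t\}$ passes through $b(t)$, and the corresponding cap lies in $E^+_{Ct}$. Hence $\ln(1/q_1)\ge\frac32\ln(1/t)-C$.

### 4.2. Examples with $2k$ Logarithms

For large $x$ define
$$G_1(x)=\ln x-\ln\ln x,\qquad G_{k+1}(x)=\ln x-\tfrac12\ln\ln x+\tfrac12G_k(\ln\ln x).$$
Then $G_k(1/t)$ is a linear combination of $\ell_1,\dots,\ell_{2k}$ in which no coefficient vanishes.

**Theorem 4.3.** *For every $k$ there are $k$ polynomial constraint functions on $[0,1]^{2k}$, with Lebesgue measure, and a straight segment $b(t)$ such that*
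$$\psi_s(b(t))=G_k(1/t)+O(1).$$
*In particular, the number $2k$ in Theorem 3.8 cannot be reduced.*

*Proof.* Since $xG_k'(x)\to1$, for large fixed $\tau_0$ and $x\to\infty$ one has
$$\sup_{\tau\ge\tau_0}\,[G_k(\tau)-\tau/x]=G_k(x)+O(1),\qquad\inf_{0<r\le1/\tau_0}[G_k(1/r)+rx]=G_k(x)+O(1).\tag{4.1}$$
The proof is by induction on $k$, with the additional requirement that $b(t)\in a(X)$ for small $t>0$.

For $k=1$ take $a=x_1x_2$ and $b(t)=t$. Then $Z(-\tau)\asymp\tau^{-1}\ln\tau$ for large $\tau$, and the result follows from (2.1) and (4.1).

Suppose a model has been constructed for $k$, and let $n=2k$. After translating $a$ and rescaling the parameter, it may be assumed that
$$b(r)=(1-r)b_0\in a(X)\cap\mathcal Q\quad(0<r\le1),\qquad a(x_0)=0$$
for some $x_0\in X$. On $X\times[0,1]^2$ define
$$\tilde a(x,y,z)=\big(a(x),\ |x-x_0|^ny\big),\qquad\tilde b(t)=(b_0/2,\ t).$$
The variable $z$ only keeps the dimension even. The components of $\tilde a$, together with $1$, are linearly independent polynomials and hence pseudo-Haar. For small $t>0$, a product density generates $\tilde b(t)$. This point is also a value of $\tilde a$, because $b_0/2=a(x_1)$ for some $x_1\ne x_0$.

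Integration in $y$ gives, for $\tau\ge\tau_0$,
$$\tilde Z(\lambda,-\tau)\asymp\tau^{-1}I,\qquad I=\int_X\frac{e^{\lambda\cdot a(x)}\,dx}{\tau^{-1}+|x-x_0|^n}.$$
Since $0\in\mathcal Q$, there is $c>0$ with $Z(\lambda)\ge ce^{2c|\lambda|}$. Choose a ball $B$ about $x_0$ on which $|a|\le c$. On $B\cap X$,
$$|e^{\lambda\cdot a}-1|\le C|x-x_0|\,Z(\lambda).$$
As $|x-x_0|^{1-n}$ is integrable, it follows that
$$I=\int_{B\cap X}\frac{dx}{\tau^{-1}+|x-x_0|^n}+O(Z(\lambda)).$$
The last integral is comparable to $\ln\tau$, and also $I\ge cZ(\lambda)$. Hence $I\asymp\ln\tau+Z(\lambda)$, uniformly in $\lambda$.

Now apply (2.1) to the new model. For a fixed small $t_1$ and $t\le t_1$, the multipliers with $\tau\le\tau_0$ contribute at most $\tilde\psi_s(\tilde b(t_1))+\tau_0t_1$. Therefore
$$\tilde\psi_s(\tilde b(t))=\sup_{\tau\ge\tau_0}\,[\ln\tau-\tau t+T(\ln\ln\tau)]+O(1),\tag{4.2}$$
where
$$T(s)=\sup_\lambda\,\big[\lambda\cdot b_0/2-\max(s,\Lambda(\lambda))\big].$$
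Write the maximum as $\max_{0\le p\le1}[(1-p)s+p\Lambda(\lambda)]$ and apply the minimax theorem. The values $p\le\frac12$ contribute $+\infty$, since $\Lambda^*$ is infinite off $\mathcal Q$. The substitution $1/(2p)=1-r$ then gives
$$T(s)=\inf_{1/2<p\le1}\Big[p\,\psi_s\Big(\frac{b_0}{2p}\Big)-(1-p)s\Big]=-\frac s2+\inf_{0<r\le1/2}\frac{\psi_s(b(r))+rs}{2(1-r)}.$$
The last infimum equals $\frac12G_k(s)+O(1)$. The upper bound comes from $r=1/s$, and the lower bound from (4.1) and $\psi_s\ge0$. Consequently
$$\ln\tau+T(\ln\ln\tau)=G_{k+1}(\tau)+O(1).$$
By (4.1) and (4.2), $\tilde\psi_s(\tilde b(t))=G_{k+1}(1/t)+O(1)$, which completes the induction. ∎
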